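\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\eu}{J/(K$\cdot$mol)}

\begin{document}

\title{Calorimetric bounds on the fragile-to-strong crossover of water\\
below the homogeneous nucleation temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Whether supercooled water changes from a ``fragile'' to a ``strong''
liquid, and at what temperature, is still disputed. The thermodynamic
case for this crossover rests on entropy curves interpolated between
150~K and 236~K, and on treating the glass at 150~K as an equilibrium
liquid. We show that neither is needed. For any activation barrier that
decreases with entropy, we derive an inequality linking the viscosity to
the heat of crystallization of the glass. With the Adam-Gibbs barrier,
the apparent activation energy must rise to at least 1.87 times its
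value at 236~K, for continuous and discontinuous entropies alike. It
must then fall again if the configurational entropy has a floor above
2.1~\eu; proton disorder supplies 3.4. Both constants are optimal. If
the glass is equilibrated, the crossover lies above 167~K, which is also
optimal. For every convex barrier law it lies below the specific heat
maximum.
\end{abstract}

\maketitle

For more than thirty years it has been suspected that water, a fragile
liquid when moderately supercooled, becomes a strong liquid before it
vitrifies~\cite{angell}. The change would occur between the
crystallization temperature of the glass, $T_X=150$~K, and the
homogeneous nucleation temperature, $T_H=236$~K. Extending earlier
constructions~\cite{continuity}, Starr, Angell, Speedy, and
Stanley~\cite{sass,sas} drew entropy curves across this region that fit
the data at both ends. From these curves and the Adam-Gibbs
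relation~\cite{ag} they predicted an inflection in the Arrhenius plot
near 225~K. Crossovers have since been found in models and
simulations~\cite{models,widom,shi} and inferred from ice growth
rates~\cite{xu}. Ultrafast experiments report a specific heat maximum at
229~K~\cite{pathak} and a dynamic crossover at 233~K~\cite{tyburski}.
Dielectric work, however, places the crossover near 175~K~\cite{lunk}.
Other studies put the glass transition at 165--190~K~\cite{highTg,pabst},
in which case the data at $T_X$ do not describe a liquid and the
construction of Ref.~\cite{sass} does not apply.

One division suggests why no interpolation should be necessary. Relative
to ice, the glass has 2910~J/mol less enthalpy than the liquid at $T_H$,
and about 13.5~\eu{} less entropy. On a reversible path the quotient,
216~K, is the mean temperature at which the entropy is lost. If entropy
controls the viscosity, so early a loss requires a steep Arrhenius plot,
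and a steep slope cannot persist once the entropy runs out. We turn this
observation into optimal bounds that hold for all entropy curves at
once. The basic bound does not use the entropy of the glass. This
matters because its tabulated uncertainty adds $\pm255$~J/mol to the
area constraint of $422\pm30$~J/mol on which the curves of
Ref.~\cite{sass} rest.

We begin with the thermodynamics. Table~\ref{data} lists the excess
enthalpy $H_\ex$, entropy $S_\ex$, and specific heat $C\equiv C_P^\ex$.
Following Ref.~\cite{sass}, we take the configurational entropy to be
\begin{equation}
S=S_\ex+S_\res ,
\end{equation}
where $S_\res=3.4$ is the residual entropy of ice~\cite{pauling}.
Entropies and specific heats are in \eu{} throughout. The subscript $H$
denotes the liquid at $T_H$, and $g$ the glass at $T_X$. Thus
$S_H=18.6$, $S_g=5.1\pm1.7$, and the excess enthalpies differ by
$\Delta H=H_H-H_g=2910$~J/mol. Numbers refer to the central values
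unless we say otherwise. We make three assumptions about the equilibrium
(metastable) liquid.

$\bullet$ \emph{Monotonicity.} $S(T)$ is nondecreasing, with the
measured value and slope at $T_H$. Any number of first-order or
$\lambda$ transitions is allowed. At a jump, $S$ takes the value of the
colder phase. Let $\theta(u)$ be the highest temperature $T\le T_H$ at
which $S(T)\le u$. Since $dH_\ex=T\,dS$, the excess enthalpy released as
the entropy falls from $S_H$ to $u$ is $\int_u^{S_H}\theta$, latent
heats included.

$\bullet$ \emph{The glass.} At $T_X$ the liquid has no more enthalpy
than the glass. This covers both an equilibrated glass and one arrested
at any higher temperature. The liquid therefore reaches $H_g$ at a
fictive temperature $T_f\ge T_X$, with an entropy $S_f$ such that
\begin{equation}
\int_{S_f}^{S_H}\theta(u)\,du=\Delta H,\qquad T_X\le\theta\le T_H .
\label{heat}
\end{equation}
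At $T_f$ the Gibbs energy of the liquid cannot exceed that of the glass.
The excess Gibbs energy of the glass lies below its tangent at $T_X$,
because its excess specific heat is not negative. Hence
$H_g-T_fS_f\le H_g-T_fS_g$, or
\begin{equation}
S_f\ge S_g .
\label{second}
\end{equation}
To discard the measurement of $S_g$, we simply set $S_g=0$ in this
inequality.

$\bullet$ \emph{The floor.} The entropy of the liquid does not fall
below that of proton-disordered ice, so $S\ge S_\res$. This is natural,
since every four-coordinated network of $N$ molecules admits at least
$(3/2)^N$ proton arrangements obeying the ice rules~\cite{schrijver}. We
need the floor only down to about 100~K.

We call the more restrictive setting of Ref.~\cite{sass}, in which all
six entries of Table~\ref{data} belong to the liquid, the
\emph{equilibrated case}. Diffusion measurements near 136~K favor
it~\cite{kimmel}.

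\begin{table}[b]
\caption{Excess properties of water relative to ice Ih at 1~atm, as
compiled in Ref.~\cite{sass}. The entropy of the glass is from
Ref.~\cite{sdshk}.}
\label{data}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & glass, 150~K & liquid, 236~K\\ \hline
$C$ [\eu] & $\approx2$ & $69.2\pm0.5$\\
$S_\ex$ [\eu] & $1.7\pm1.7$ & $15.2\pm0.1$\\
$H_\ex$ [J/mol] & $1380\pm20$ & $4290\pm20$
\end{tabular}
\end{ruledtabular}
\end{table}

We turn now to the dynamics. Let $\eta$ be the viscosity, a relaxation
time, or the inverse diffusion constant, and suppose that
\begin{equation}
\eta=\eta_0\exp\left[\frac{B(S)}{RT}\right],
\label{law}
\end{equation}
where the barrier $B$ is any smooth function with $B'<0$. The Adam-Gibbs
relation is the case $B=RA/S$. The slope of the Arrhenius plot defines
the apparent activation energy
\begin{equation}
E_a(T)\equiv R\,\frac{d\ln\eta}{d(1/T)}=B(S)-C\,B'(S).
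\label{Ea}
\end{equation}
Its mean between $T$ and $T_H$, which is defined even if $S$ jumps, is
\begin{equation}
\bar E(T)\equiv\frac{R\ln(\eta/\eta_H)}{1/T-1/T_H}
=B_H+T_H\,\frac{B(S(T))-B_H}{T_H-T}.
\label{Ebar}
\end{equation}
At $T_H$ we set $\bar E$ equal to its limit $E_H\equiv E_a(T_H)$. At a
jump $\bar E$ takes the larger value, so it attains a maximum on any
closed interval.

The Arrhenius plot of a liquid that remains fragile is convex, and
$\bar E$ then never decreases on cooling. By a \emph{crossover} we mean
a failure of convexity, that is, an actual decrease of the activation
energy on cooling. Suppose that $\bar E$ has an interior maximum at
$T^*$, higher than $E_H$. If $S$ is smooth, then $E_a=\bar E$ at $T^*$,
and $\bar E(T^*)$ is an average of $E_a$ over $[T^*,T_H]$. Hence $E_a$
has a maximum strictly between $T^*$ and $T_H$. This is the inflection
predicted in Ref.~\cite{sass}.

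Our first result restricts the straight lines that can lie above the
Arrhenius plot. For $E>b\ge B_H$, consider the line
\begin{equation}
\ln\frac{\eta}{\eta_0}=\frac{E}{RT}-\frac{E-b}{RT_H}.
\label{line}
\end{equation}
It has activation energy $E$, and passes a height $(b-B_H)/RT_H$ above
the measured point at $T_H$. Let $s$ be the smallest entropy
$u\ge S_g$ for which $B(u)\le E-(E-b)T_X/T_H$, and write
$[x]_+=\max(x,0)$.

(I) \emph{If the Arrhenius plot does not rise above the line
(\ref{line}) anywhere between $T_X$ and $T_H$, then}
\begin{equation}
(E-b)\left(S_H-s-\frac{\Delta H}{T_H}\right)
\ge\int_s^{S_H}[B(u)-b]_+\,du .
\label{main}
\end{equation}

To prove this, take $S_f\le u\le S_H$. At the temperature $\theta(u)$
the entropy is at most $u$, so the barrier is at least $B(u)$. The
hypothesis then gives
\begin{equation}
B(u)\le E-(E-b)\,\theta(u)/T_H .
\label{step}
\end{equation}
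Setting $u=S_f$, and using $\theta\ge T_X$ and Eq.~(\ref{second}), we
find $S_f\ge s$. Solving Eq.~(\ref{step}) for $\theta$, and using
$\theta\le T_H$, we find
\begin{equation}
\theta(u)\le\Theta(u)\equiv T_H\left(1-\frac{[B(u)-b]_+}{E-b}\right).
\end{equation}
By the definition of $s$, $\Theta\ge T_X>0$ on $[s,S_H]$.
Equation~(\ref{heat}) therefore yields
\begin{equation}
\Delta H\le Q\equiv\int_s^{S_H}\Theta(u)\,du ,
\label{Q}
\end{equation}
which rearranges to Eq.~(\ref{main}).

For $b=B_H$ the hypothesis of (I) says that $\bar E\le E$. Raising $E$
raises $\Theta$ and does not raise $s$, so $Q$ increases with $E$.
Denoting by $E_*$ the root of $Q=\Delta H$, we conclude that
\begin{equation}
\max_{T_X\le T\le T_H}\bar E(T)\ge E_* .
\label{over}
\end{equation}

For the Adam-Gibbs barrier these bounds can be evaluated by hand. With
$E=RAe$ and $b=RA/v$, and for $s\le v$, Eq.~(\ref{main}) becomes
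\begin{subequations}\label{AG}
\begin{gather}
\left(e-\frac1v\right)(6.269-s)\ge\ln\frac vs-1+\frac sv ,
\label{AGa}\\
\frac1s=\min\left\{\frac1{S_g},\;
e-\frac{150}{236}\left(e-\frac1v\right)\right\}.
\end{gather}
\end{subequations}
For comparison, Eq.~(\ref{Ea}) gives $e_H=(S_H+C_H)/S_H^2=0.2538$.

$\bullet$ \emph{Enthalpy alone} ($v=S_H$, $S_g=0$). At $e=0.474$ we have
$s=4.833$, and the two sides of Eq.~(\ref{AGa}) are 0.604 and 0.607, so
the inequality fails. At $e=0.476$ they are 0.614 and 0.610, so it
holds. Hence $e_*=0.475$ and
\begin{equation}
E_*=1.87\,E_H .
\label{187}
\end{equation}
This ratio contains neither of the fitting constants $A$ and $\eta_0$.
The unfavorable values $S_H=18.7$ and $\Delta H=2880$~J/mol still give
$e_*>0.45$.

$\bullet$ \emph{Enthalpy and entropy} ($v=S_H$, $S_g=5.1$). Now $s=S_g$,
and $e_*=1/18.6+0.5681/1.1695=0.5395$. Thus $E_*>2.12\,E_H$.

$\bullet$ \emph{Size of the effect} ($e=e_H$, $v=8.3$, $S_g=0$). Here
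$s=5.915$ and the two sides are 0.047 and 0.051, so the plot must cross
this line. With $A=30.4$~kJ/mol, as fitted to the viscosity in
Ref.~\cite{sass}, the line lies $A(1/v-1/S_H)/T_H=8.6$ above the tangent
at $T_H$. Somewhere in the region, therefore, $\eta$ exceeds its
Arrhenius extrapolation from $T_H$ by a factor of more than 5000.

The rise in activation energy has not required the floor. With the floor
it implies a crossover. For an entropy $S_0<S_H$, define
\begin{equation}
T_c=T_H\,\frac{E_*-B(S_0)}{E_*-B_H}.
\label{Tc}
\end{equation}

(II) \emph{Suppose that $E_*>E_H$, and that $S\ge S_0$ down to some
$T_L\le T_X$ with $0<T_L<T_c$. Then there is a crossover: on
$[T_L,T_H]$, $\bar E$ has an interior maximum of height at least $E_*$,
at a temperature $T^*\ge T_c$.}

Indeed, Eq.~(\ref{Ebar}) gives
\begin{equation}
\bar E(T)\le B_H+T_H\,\frac{B(S_0)-B_H}{T_H-T}.
\end{equation}
The right side increases with $T$ and equals $E_*$ at $T_c$. Thus
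$\bar E<E_*$ for $T_L\le T<T_c$, and also at $T_H$, while by
Eq.~(\ref{over}) it reaches $E_*$ somewhere. This proves (II).

For the Adam-Gibbs barrier, $T_c$ is positive exactly when
\begin{equation}
S_0>1/e_*,
\label{crit}
\end{equation}
and the enthalpy alone gives $1/e_*=2.1$. The residual entropy of 3.4
passes this test, with $T_c=101$~K. The crossover thus follows from a
single property of the glass, its heat of
crystallization~\cite{margin}. It is known that a residual entropy makes
the Adam-Gibbs viscosity Arrhenius in the low-temperature
limit~\cite{angell,sass}. That alone would allow $E_a$ to approach its
limit from below, with no inflection. Equation~(\ref{crit}) is what
excludes this possibility.

In the equilibrated case we may take $T_L=T_X$ and $S_0=S_g$. Then
$T_c=166.9$~K, so the crossover lies inside the region between $T_X$ and
$T_H$. Moreover $E_a(T_X)=0.273\,RA$, so the activation energy must drop
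from its peak by a factor of at least 1.97. Table~\ref{bounds} collects
the bounds.

\begin{table}[t]
\caption{Bounds for the Adam-Gibbs barrier. The mean activation energy
peaks at a value of at least $E_*$, at a temperature of at least $T_c$.
Energies use $A=30.4$~kJ/mol, for which $E_H=64$~kJ/mol. The other
columns do not depend on $A$.}
\label{bounds}
\begin{ruledtabular}
\begin{tabular}{lccc}
Input from the glass & $E_*/E_H$ & $E_*$ [kJ/mol] & $T_c$ [K]\\ \hline
$H_g$ & 1.87 & 120 & 101\\
$H_g$, $S_g$ & 2.12 & 136 & 119\\
$H_g$, $S_g$, equilibrated & 2.12 & 136 & 167
\end{tabular}
\end{ruledtabular}
\end{table}

We next show that $E_*$, the threshold (\ref{crit}), and the limit of
167~K cannot be improved under our assumptions. The entropy
\begin{equation}
S_E(T)=\left[e-\left(e-\frac1{S_H}\right)\frac{T}{T_H}\right]^{-1}
\end{equation}
makes the Adam-Gibbs viscosity exactly Arrhenius, with activation energy
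$E$. Its inverse function is $\Theta$ for $b=B_H$. It therefore reaches
$s$ at or above $T_X$, having released exactly $Q$. Choose $E$ slightly
larger than $E_*$, so that $Q>\Delta H$ and hence $S_f>S_g$ and
$T_f>T_X$.

$\bullet$ \emph{Height and threshold.} To give $S_E$ the measured slope
at $T_H$, let $E_a$ climb from $E_H$ to $E$ in a narrow interval below
$T_H$. If the interval is narrow enough, the strict inequalities
survive, and the first two assumptions hold. The plot is convex, and
$S>1/e$ at all temperatures. So no floor below $1/e_*$ forces a
crossover. If instead we hold $S$ constant once it reaches $S_\res$, all
three assumptions hold and $E_a$ never exceeds $E$. So $E_*$ cannot be
raised.

$\bullet$ \emph{Location.} In the equilibrated case, fix any $T^*$
strictly between $T_c$ and $T_H$. Take $E$ so close to $E_*$ that
$S_E(T_X)<S_g<S_E(T^*)$. Consider the smooth increasing curves that have
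the tabulated values and slopes at both ends, touch $S_E$ at $T^*$ and
$T_H$, and lie above it elsewhere. Such curves exist because $E>E_H$.
For each of them $\bar E$ peaks at $T^*$. They form a convex set, on
which the enthalpy change $[TS]_{T_X}^{T_H}-\int_{T_X}^{T_H}S\,dT$ is an
affine function. Some of them approach $\max(S_E,S_g)$ in the mean, and
their enthalpy change approaches $Q>\Delta H$. Others approach the step
function equal to $S_E(T^*)$ below $T^*$ and to $S_H$ above it. Their
enthalpy change approaches $Q-d$, where $d$ is the area between the two
limiting curves. As $E\to E_*$, $Q\to\Delta H$ while $d$ has a positive
limit, so we can arrange that $Q-d<\Delta H$. Some convex combination
then has enthalpy change exactly $\Delta H$.

Thus every $T^*$ between 167~K and 236~K is compatible with all six
entries of Table~\ref{data}. The data force the crossover found in
Ref.~\cite{sass}, but its position near 225~K reflects the curves chosen
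there.

The Adam-Gibbs form is not essential. For any convex $B$, we have
$B(u)-B_H\ge|B'(S_H)|(S_H-u)$, and Eq.~(\ref{Ea}) gives
$|B'(S_H)|=(E_H-B_H)/C_H$. Put $x=S_H-s$ and $E=\max\bar E$ in
Eq.~(\ref{main}), with $b=B_H$ and $S_g=5.1$. Then
\begin{equation}
\frac{\max\bar E-B_H}{E_H-B_H}\ge
\frac{x^2}{2C_H\,(x-\Delta H/T_H)}>1.12 ,
\end{equation}
because $12.33<x\le13.5$ and the middle expression decreases on this
interval. So $\bar E$ rises above $E_H$ for every convex barrier.

In the equilibrated case the crossover itself survives a change of
exponent, of the kind proposed in the random first-order theory and its
numerical tests~\cite{rfot}. It also survives counting only a fraction
$\gamma$ of $S_\ex$ as configurational.

(III) \emph{In the equilibrated case, let
$B=B_\infty+K(S_\res+\gamma S_\ex)^{-\alpha}$, with $K>0$,
$0<\gamma\le1$, and $0<\alpha\le5/2$. Then there is a crossover between
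$T_X$ and $T_H$, whatever the value of $S_\ex(T_X)\ge0$.}

A convex plot would have $E_a(T_X)\ge\bar E(T_X)$. For $\gamma=1$, put
$r=S_g/S_H$. By Eqs.~(\ref{Ea}) and (\ref{Ebar}), this inequality fails
if
\begin{equation}
S_g\,\frac{1-r^\alpha}{\alpha}>C_g\,\frac{T_H-T_X}{T_X}=1.15 .
\label{alpha}
\end{equation}
The left side decreases with $\alpha$, so it suffices to take
$\alpha=5/2$. We have $S_g\ge3.4$. Equation~(\ref{heat}) gives
$S_g\le S_H-\Delta H/T_H$, and so $r<0.338$. The left side therefore
exceeds 1.26. Taking $\gamma<1$ amounts to rescaling $K$ and replacing
$S_\res$ by $S_\res/\gamma$. This raises $r$ at fixed $S_H-S_g$, and
hence raises $S_g(1-r^{5/2})=(S_H-S_g)\,r(1-r^{5/2})/(1-r)$. This proves
(III).

It remains to bound the crossover from above. It is often identified
with the specific heat maximum~\cite{widom}, although a two-state model
places it lower~\cite{shi}. Under Eq.~(\ref{law}) the order is fixed.

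(IV) \emph{Let $B$ be convex, and let $C$ rise smoothly on cooling from
$T_H$ to a maximum at $T_W$. Then $E_a$ increases strictly on cooling
down to and through $T_W$, so any inflection lies below $T_W$.}

To see this, differentiate Eq.~(\ref{Ea}), using $dS/dT=C/T$:
\begin{equation}
\frac{dE_a}{dT}=|B'|\left(\frac{dC}{dT}-\frac CT\right)-\frac{C^2}{T}B''.
\end{equation}
The right side is negative wherever $C>0$ and $dC/dT\le0$, which proves
(IV). For the Adam-Gibbs barrier, an inflection requires
$d\ln C/d\ln T=1+2C/S$, a condition met only on the cold flank of the
peak.

These results bear on the competing crossover temperatures. If the glass
is equilibrated and $T_W=229$~K~\cite{pathak}, then (II) and (IV)
confine the Adam-Gibbs crossover to
\begin{equation}
167~\mathrm{K}\lesssim T^*<229~\mathrm{K}.
\end{equation}
The estimate of 175~K~\cite{lunk} is allowed. The change to Arrhenius
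behavior reported at 233~K~\cite{tyburski} is not, and by (IV) no convex
barrier law can produce it together with a specific heat that keeps
rising down to 229~K. If both measurements are right, the relaxation
observed in Ref.~\cite{tyburski} does not follow such a law.

Because the equilibrium character of the 229~K peak has been
questioned~\cite{pabst}, we add a test that does not use it. Suppose
that $S$ is continuous and $C\le120$ between 233~K and $T_H$. In that
interval $S\ge18.6-120\ln(236/233)>17.06$, so
$E_a/RA=(S+C)/S^2<0.472<e_*$. By Eq.~(\ref{over}), the activation energy
must then rise further below 233~K. To avoid this conclusion, $C$ would
have to grow from 69 to more than 120 within 3~K.

All of these conclusions are conditional on Eq.~(\ref{law}), which we
have not derived from molecular motion. They do not show that the plot
is exactly Arrhenius below the crossover, and they do not decide whether
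a phase transition occurs. If the glass is not equilibrated, the
crossover of (II) belongs to the equilibrium liquid and may lie beyond
laboratory time scales. Equation~(\ref{187}), however, concerns only
temperatures above $T_X$ and has no adjustable parameter. An equilibrium
measurement showing that the mean activation energy stays well below
$1.87\,E_H$ throughout that range would rule out this form of the
Adam-Gibbs relation for water, whichever way the entropy is
interpolated.

\begin{thebibliography}{99}

\bibitem{angell} C.A. Angell, J. Phys. Chem. \textbf{97}, 6339 (1993);
K. Ito, C.T. Moynihan, and C.A. Angell, Nature \textbf{398}, 492 (1999).

\bibitem{continuity} R.J. Speedy, J. Phys. Chem. \textbf{96}, 2322
(1992); G.P. Johari, G. Fleissner, A. Hallbrucker, and E. Mayer,
J. Phys. Chem. \textbf{98}, 4719 (1994). The use of the enthalpy to
constrain the area under the entropy curve, which underlies
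Eq.~(\ref{heat}), comes from these papers and Ref.~\cite{sass}.

\bibitem{sass} F.W. Starr, C.A. Angell, R.J. Speedy, and H.E. Stanley,
arXiv:cond-mat/9903451.

\bibitem{sas} F.W. Starr, C.A. Angell, and H.E. Stanley, Physica A
\textbf{323}, 51 (2003).

\bibitem{ag} G. Adam and J.H. Gibbs, J. Chem. Phys. \textbf{43}, 139
(1965).

\bibitem{models} E.A. Jagla, arXiv:cond-mat/9908331; P.H. Poole,
S.R. Becker, F. Sciortino, and F.W. Starr, arXiv:1105.5295; S. Saito and
B. Bagchi, J. Chem. Phys. \textbf{150}, 054502 (2019).

\bibitem{widom} L. Xu \emph{et al.}, Proc. Natl. Acad. Sci. USA
\textbf{102}, 16558 (2005); P. Kumar, G. Franzese, and H.E. Stanley,
Phys. Rev. Lett. \textbf{100}, 105701 (2008).

\bibitem{shi} R. Shi, J. Russo, and H. Tanaka, Proc. Natl. Acad. Sci.
USA \textbf{115}, 9444 (2018).

\bibitem{xu} Y. Xu, N.G. Petrik, R.S. Smith, B.D. Kay, and G.A. Kimmel,
Proc. Natl. Acad. Sci. USA \textbf{113}, 14921 (2016).

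\bibitem{pathak} H. Pathak \emph{et al.}, Proc. Natl. Acad. Sci. USA
\textbf{118}, e2018379118 (2021). The reported peak of the total
specific heat is about 218~\eu. If this is an equilibrium value,
Eq.~(\ref{Ea}) gives $E_a/RA\gtrsim0.6$ there, consistent with our lower
bounds, which do not use it.

\bibitem{tyburski} R. Tyburski \emph{et al.}, ``Observation of a dynamic
transition in bulk supercooled water,'' Nat. Phys.,
doi:10.1038/s41567-025-03112-3.

\bibitem{lunk} P. Lunkenheimer \emph{et al.}, ``Exploring water's
no-man's land,'' arXiv:2311.17900; P. Lunkenheimer and A. Loidl,
arXiv:2610.25328.

\bibitem{highTg} V. Velikov, S. Borick, and C.A. Angell, Science
\textbf{294}, 2335 (2001).

\bibitem{pabst} F. Pabst and A. Hassanali, arXiv:2604.00794.

\bibitem{pauling} L. Pauling, J. Am. Chem. Soc. \textbf{57}, 2680
(1935).

\bibitem{schrijver} A. Schrijver, Combinatorica \textbf{3}, 375 (1983),
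shows that a loopless 4-regular graph on $N$ vertices has at least
$(3/2)^N$ Eulerian orientations. For the real liquid the floor remains
an assumption.

\bibitem{kimmel} G.A. Kimmel \emph{et al.}, ``Translational diffusion in
supercooled water at and near the glass transition
temperature---136~K,'' J. Chem. Phys. (2025).

\bibitem{sdshk} R.J. Speedy, P.G. Debenedetti, R.S. Smith, C. Huang, and
B.D. Kay, J. Chem. Phys. \textbf{105}, 240 (1996).

\bibitem{margin} At $e=1/3.4$, Eq.~(\ref{Q}) gives $Q=2379$~J/mol. Hence
$S_\res$ satisfies Eq.~(\ref{crit}) for any $H_g<1.9$~kJ/mol, well above
the calorimetric value of 1.38~kJ/mol, although $T_c$ falls as $H_g$
rises. The argument would not cover the value of about 2.3~kJ/mol
inferred indirectly from vapor pressures by M. Nachbar, D. Duft, and
T. Leisner, J. Phys. Chem. B \textbf{122}, 10044 (2018).

\end{thebibliography}

\end{document}
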